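\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}

\title{Identifiability of 2-Tree Mixtures using Shared Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A phylogenetic mixture model can only be used to infer trees if a typical distribution in the model determines them. Hollering and Sullivant proved this for 2-tree CFN mixtures with at least six leaves and for 2-tree K3P mixtures with at least four leaves, by a computer search through tens of thousands of cases. In this paper we give short proofs of both theorems that use no computer. For the CFN model we show that any two trees share enough quadratic invariants to recover the components of a mixture near one special point. This handles all trees with six or more leaves at once. We then settle the smaller K3P trees with a dimension count on 32 coordinates.
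\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A discrete parameter of a statistical model is generically identifiable if almost every distribution in the model arises from only one value of that parameter. In a 2-tree mixture model each site of a sequence evolves along one of two trees, and the discrete parameter is the unordered pair of trees.

Matsen and Steel \cite{MS} found that this pair cannot be identified on four leaves under the Cavender-Farris-Neyman (CFN) model. In \cite{APRS}, linear invariants were used to prove identifiability for the Jukes-Cantor and Kimura 2-parameter models, and \cite{LS} treats three Jukes-Cantor classes. Mixtures of many trees are covered by \cite{KS,RS}, provided the trees share a tripartition of the leaves. The CFN and Kimura 3-parameter (K3P) models have no nontrivial linear invariants, and for these models the problem for arbitrary pairs of trees was solved by Hollering and Sullivant \cite{HS}. Their CFN proof reduces to six leaves by the Six-To-Infinity Theorem \cite{MMS} and takes the dimensions of the mixture varieties from \cite{Dim}. It then separates $22{,}772$ cases by computed matroid certificates and one further case by a Gr\"obner basis. Their K3P proof needs additional computations on four leaves. We are not aware of any other proof of these two theorems.

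The purpose of this paper is to prove both theorems by hand, without \cite{MMS} or \cite{Dim}. The idea for the CFN model is as follows. If a quadratic form $Q$ vanishes at $u$ and at $v$, then its bilinear form satisfies $Q(u+v,u-v)=0$. Once the mixture $u+v$ is known, this is a \emph{linear} equation for $u-v$. Near a suitable point these equations force $u$ and $v$ to stay apart, and each tree can then be read off from its own set of coordinates. Using quadrics to locate the secant lines through a point is a classical device in projective geometry (see for instance \cite{AR,Ver}). What we add is a supply of quadrics for an arbitrary pair of trees and a point at which they are easy to solve.

Section \ref{sec:prelim} recalls the models and the three standard facts that we assume. In Section \ref{sec:quadrics} we construct the quadrics and use them to separate the components of a mixture. The two identifiability theorems are proved in Section \ref{sec:id}. We do not consider the results of \cite{HS} on phylogenetic networks; see \cite{BHIM} for recent work on those.

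\section{Preliminaries}
\label{sec:prelim}

In this section we fix notation for group-based mixtures and restate identifiability as a question about containment of varieties.

\subsection{Group-Based Models and Their Mixtures}
All trees are unrooted and binary, with leaf set $[n]$. We write $T|_K$ for the tree induced on $K\subseteq[n]$, and we say that $T$ \emph{displays} the quartet $ij|kl$ if the path from $i$ to $j$ is disjoint from the path from $k$ to $l$.

Let $G=\zz_2$ for the CFN model and $G=\zz_2\times\zz_2$ for the K3P model. We work in Fourier coordinates \cite{ES,SS}, which are indexed by the $g\in G^n$ with $g_1+\cdots+g_n=0$. For an edge $e$ of $T$, let $g_e$ be the sum of the $g_i$ over the leaves on either side of $e$. The model on $T$ has a parameter $a^e_h$ for each edge $e$ and each $h\in G$, and is given by the map $\psi_T$ with coordinates
\begin{equation}
\label{eqn:param}
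q_g=\prod_{e} a^e_{g_e}.
\end{equation}
We let the parameters range over $\cc$ and write $V_T$ for the Zariski closure of the image. The variety of the 2-tree mixture model is the \emph{join} $V_{T_1}\ast V_{T_2}$, the Zariski closure of the image of
\[
(a,b)\longmapsto\psi_{T_1}(a)+\psi_{T_2}(b).
\]
Here the mixing weights are absorbed into the parameters. For probability distributions one takes $a^e_0=1$ and weights that sum to one. The resulting variety is the slice $q_{0\cdots0}=1$ of the join, and the join is the cone over it, so both conventions give the same containments.

\subsection{Generic Identifiability as Non-Containment}
We use the definition of \cite{HS}.

\begin{defn}
The tree parameters are \emph{generically identifiable} on $n$ leaves if, whenever $\{T_1,T_2\}$ and $\{S_1,S_2\}$ are different multisets of trees, the intersection of $V_{T_1}\ast V_{T_2}$ and $V_{S_1}\ast V_{S_2}$ has smaller dimension than each of them.
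\end{defn}

Joins are irreducible because they are parameterized. A proper closed subset of an irreducible variety has smaller dimension, so it is enough to prove the implication
\begin{equation}
\label{eqn:goal}
V_{T_1}\ast V_{T_2}\subseteq V_{S_1}\ast V_{S_2}
\quad\Longrightarrow\quad
\{T_1,T_2\}=\{S_1,S_2\}
\end{equation}
for all trees $T_1,T_2,S_1,S_2$. We will use the following textbook facts. The first two can be found in \cite{Mum} and the third in \cite[Chapter 6]{SeSt}.
\begin{enumerate}
\item[(F1)] The image of a polynomial map $\cc^r\to\cc^s$ is dense in its Zariski closure for the Euclidean topology.
\item[(F2)] The dimension of that closure is the largest rank of the differential of the map, and this rank is attained on a dense open set.
\item[(F3)] Two trees that display the same quartets are equal.
\end{enumerate}

\section{Separating the Components of a Mixture With Shared Quadrics}
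\label{sec:quadrics}

In this section we work with the CFN model. We identify an index $g$ with its support, so coordinates are indexed by the subsets $A\subseteq[n]$ of even size, which we call \emph{even sets}. The sum $A+B$ is the symmetric difference, and $\delta_A$ is the unit vector of the coordinate $q_A$. An edge is \emph{odd for $A$} if each side of it contains an odd number of elements of $A$. Thus $e$ contributes $a^e_1$ to $q_A$ if it is odd for $A$, and $a^e_0$ otherwise.

For an even set $B$, define the \emph{translation} $\tau_B$ by $(\tau_Bq)_A=q_{A+B}$. It preserves every $V_T$, since it amounts to exchanging $a^e_0$ and $a^e_1$ on the edges that are odd for $B$.

We start from some of the well known binomial invariants of a tree \cite{SS}.

\begin{lemma}
\label{lemma:binomial}
Let $T$ be a tree, $K$ an even set, and $i\in K$. There is a two-element set $B$ with $i\in B\subseteq K$ such that
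\[
q_A\,q_{A+K}=q_{A+B}\,q_{A+B+K}
\]
for all $q\in V_T$ and all even sets $A$.
\end{lemma}

\begin{proof}
Every internal vertex meets zero or two edges that are odd for $K$, and a leaf meets one exactly when it lies in $K$. These edges therefore form disjoint paths whose endpoints are the elements of $K$. Let $B$ consist of the two ends of the path through $i$. An edge $e$ on this path is odd for $K$, so it contributes $a^e_0a^e_1$ to both sides of the equation. Any other edge is not odd for $B$, so it also makes the same contribution to both sides.
\end{proof}

The binomials depend on the tree, but a signed sum of them serves for two trees at the same time.

\begin{lemma}
\label{lemma:quadric}
Let $S_1$ and $S_2$ be trees and let $K$ be an even set with $|K|\geq4$. There is a two-element set $D\subseteq K$ such that the bilinear form
\[
Q_K(p,q)=\sum_{A\subseteq K,\ A\text{ even}}(-1)^{|A\cap D|}\,p_A\,q_{A+K}
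\]
satisfies $Q_K(u+v,u-v)=0$ for all $u\in V_{S_1}$ and $v\in V_{S_2}$.
\end{lemma}

\begin{proof}
Fix $i\in K$ and let $B_1$ and $B_2$ be the sets that Lemma \ref{lemma:binomial} provides for $S_1$ and $S_2$. Since $|B_1\cup B_2|\leq3$, we can choose $j\in K\setminus(B_1\cup B_2)$. Put $D=\{i,j\}$. In the sum $Q_K(u,u)$, replacing $A$ by $A+B_1$ preserves the product $u_Au_{A+K}$ and reverses the sign, because $|B_1\cap D|=1$. Hence $Q_K(u,u)=0$, and likewise $Q_K(v,v)=0$. The form is symmetric because $|D|$ is even, so $Q_K(u+v,u-v)=Q_K(u,u)-Q_K(v,v)=0$.
\end{proof}

\begin{ex}
For $S_1=12|34$, $S_2=13|24$ and $K=[4]$ we may take $D=\{1,4\}$, and
\[
\tfrac12\,Q_K(q,q)=q_\emptyset q_{1234}-q_{12}q_{34}-q_{13}q_{24}+q_{14}q_{23}.
\]
This quadric appears in \cite{HS} as the invariant of a 4-cycle network. Quadratic and Pfaffian invariants of larger CFN networks are studied in \cite{CHM,Pfaff}.
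\end{ex}

From now on in this section $n\geq6$, and $Z$ is whichever of $[n]$ and $[n-1]$ is even. We need two properties of $Z$. First, no other even set contains $Z$. Second,
\begin{equation}
\label{eqn:far}
|P+Z|\geq|Z|-2\geq4\qquad\text{for every two-element set }P.
\end{equation}
The next proposition describes how a mixture close to $\delta_\emptyset+\delta_Z$ can decompose. The variable $t$ runs through a sequence of positive numbers tending to zero, and the constants in $O(\cdot)$ do not depend on $t$. Note that $u$ and $v$ are not assumed to be bounded.

\begin{prop}
\label{prop:split}
Suppose that $u=u(t)\in V_{S_1}$ and $v=v(t)\in V_{S_2}$ satisfy
\[
u+v=\delta_\emptyset+\delta_Z+O(t).
\]
After passing to a subsequence, and exchanging $(u,S_1)$ with $(v,S_2)$ if necessary, we have $u_{P+Z}=O(t^2)$ and $v_P=O(t^2)$ for every two-element set $P$.
\end{prop}

\begin{proof}
Let $d=u-v$ and $M=\max_A|d_A|$. For every even set $K$ with $|K|\geq4$, Lemma \ref{lemma:quadric} gives $Q_K(\delta_\emptyset+\delta_Z,d)=O(tM)$. The left side is $d_Z+d_\emptyset$ if $K=Z$. Otherwise $K$ does not contain $Z$, and the left side is $d_K$. So
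\[
d_\emptyset+d_Z=O(tM),\qquad d_K=O(tM)\quad\text{for }|K|\geq4,\ K\neq Z.
\]
The vectors $\tau_Zu$ and $\tau_Zv$ also satisfy the hypothesis, so $d_{K+Z}=O(tM)$ for the same sets $K$. By (\ref{eqn:far}) we may take $K=P+Z$, which gives $d_P=O(tM)$ for every two-element set $P$. This accounts for all coordinates. With $s=d_\emptyset$ we have shown that
\[
d=s(\delta_\emptyset-\delta_Z)+O(tM).
\]
In particular $M\leq2|s|$ for small $t$. Adding $u+v$ gives
\begin{equation}
\label{eqn:line}
2u=(1+s)\,\delta_\emptyset+(1-s)\,\delta_Z+O\big(t(1+|s|)\big).
\end{equation}

Next we determine $s$. By Lemma \ref{lemma:binomial}, $u_\emptyset u_Z=u_Bu_{B+Z}$ for some two-element set $B\subseteq Z$. Substituting (\ref{eqn:line}) yields
\[
1-s^2=O\big(t(1+|s|)^2\big).
\]
This forces $s$ to be bounded, and then $(1-s)(1+s)=O(t)$. One of the two factors has absolute value at least $1$, so the other is $O(t)$. Exchanging $u$ and $v$ changes the sign of $s$, so we may assume that $s=1+O(t)$ along a subsequence. Now (\ref{eqn:line}) and the hypothesis give
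\[
u=\delta_\emptyset+O(t),\qquad \tau_Zv=\delta_\emptyset+O(t).
\]

Finally let $K=P+Z$. Lemma \ref{lemma:binomial} gives $u_\emptyset u_K=u_Bu_{B+K}$ for some two-element set $B\subseteq K$. Both $B$ and $B+K$ are nonempty by (\ref{eqn:far}), so the right side is $O(t^2)$. Since $u_\emptyset\to1$, we get $u_K=O(t^2)$. The same argument for $\tau_Zv$ shows that $v_P=(\tau_Zv)_K=O(t^2)$.
\end{proof}

\section{Identifiability of the Tree Parameters in 2-Tree Mixtures}
\label{sec:id}

In this section we prove the two theorems of \cite{HS} on mixtures, starting with the CFN model.

\subsection{CFN Mixtures}
We apply Proposition \ref{prop:split} to a mixture that records the distances of one tree in the coordinates $q_P$ and those of the other tree in the coordinates $q_{P+Z}$. The last step is the familiar four-point condition \cite{Bun}.

\begin{thm}
\label{thm:CFN}
For every $n\geq6$, the tree parameters of 2-tree CFN mixtures on $n$ leaves are generically identifiable.
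\end{thm}

\begin{proof}
Suppose that $V_{T_1}\ast V_{T_2}\subseteq V_{S_1}\ast V_{S_2}$. For a tree $T$, let $\nu_T(A)$ be the number of edges that are odd for $A$. In particular $\nu_T(ij)$ is the length of the path from $i$ to $j$. In (\ref{eqn:param}) take $a^e_0=1$ on all edges, $a^e_1=2$ on internal edges, and $a^e_1=2\sqrt t$ on leaf edges. This gives the point $\xi^T\in V_T$ with
\[
\xi^T_A=t^{|A|/2}\,2^{\nu_T(A)}.
\]
The point $p=\xi^{T_1}+\tau_Z\xi^{T_2}$ lies in $V_{T_1}\ast V_{T_2}$, and hence in $V_{S_1}\ast V_{S_2}$. By (F1), for each $t$ there are $u\in V_{S_1}$ and $v\in V_{S_2}$ such that every coordinate of $u+v-p$ has absolute value at most $t^2$.

We have $p=\delta_\emptyset+\delta_Z+O(t)$, and (\ref{eqn:far}) shows that for every two-element set $P$,
\[
p_P=t\,2^{\nu_{T_1}(P)}+O(t^2),\qquad p_{P+Z}=t\,2^{\nu_{T_2}(P)}+O(t^2).
\]
By Proposition \ref{prop:split}, after renumbering $S_1$ and $S_2$ if necessary, there is a sequence $t\to0$ along which
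\begin{equation}
\label{eqn:limits}
u_P/t\longrightarrow2^{\nu_{T_1}(P)},\qquad(\tau_Zv)_P/t\longrightarrow2^{\nu_{T_2}(P)}.
\end{equation}

Let $ij|kl$ be a quartet displayed by $S_1$. The paths of $S_1$ from $i$ to $k$ and from $j$ to $l$ together use each edge as often as the paths from $i$ to $l$ and from $j$ to $k$. Hence $u_{ik}u_{jl}=u_{il}u_{jk}$. Dividing by $t^2$ and taking the limit gives
\[
\nu_{T_1}(ik)+\nu_{T_1}(jl)=\nu_{T_1}(il)+\nu_{T_1}(jk).
\]
The left side would be strictly smaller if $T_1$ displayed $ik|jl$, and strictly larger if $T_1$ displayed $il|jk$. So $T_1$ displays $ij|kl$, and $T_1=S_1$ by (F3). The same argument for $\tau_Zv\in V_{S_2}$ gives $T_2=S_2$. This proves (\ref{eqn:goal}).
\end{proof}

\begin{ex}
The six-leaf case that required a Gr\"obner basis in \cite{HS} needs no special treatment. Listing one side of each nontrivial split, it is
\[
T_1=\{12,123,56\},\quad T_2=\{23,123,45\},\quad S_1=\{12,123,45\},\quad S_2=\{23,123,56\}.
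\]
By (\ref{eqn:limits}), a containment would force the numbers $q_{ij}=2^{\nu_{T_1}(ij)}$ to satisfy all the quartet relations of $S_1$ or all those of $S_2$. But the relation $q_{14}q_{56}=q_{15}q_{46}$ of $S_1$ would read $2^6=2^8$, and the relation $q_{12}q_{34}=q_{13}q_{24}$ of $S_2$ would read $2^5=2^7$.
\end{ex}

\subsection{K3P Mixtures}
For the K3P model the only substantial case left is $n=4$. As in \cite{HS} we compare projections onto a set of coordinates, but we choose a set for which the tangent spaces can be written down.

Let $R=12|34$ and write $g_i=(x_i,y_i)\in\zz_2\times\zz_2$. Let $H$ be the set of the $32$ indices $g$ with $x_1=x_2$, and let $\pi$ be the projection onto these coordinates.

\begin{lemma}
\label{lemma:K3P}
Let $T$ and $T'$ be trees with four leaves, and let $m$ be the multiplicity of $R$ in $\{T,T'\}$. Under the K3P model, the dimension of $\overline{\pi(V_T\ast V_{T'})}$ is $28$ if $m=0$, is $25$ or $26$ if $m=1$, and is at most $24$ if $m=2$.
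\end{lemma}

\begin{proof}
Regard $\cc^H$ as the ring of functions on $H$. Let $L_T\subseteq\cc^H$ be the sum, over the edges $e$ of $T$, of the spaces of functions that depend only on $g_e$. Suppose all parameters are nonzero and put $u=\pi\psi_T(a)$. The derivative of $u$ with respect to $a^e_h$ is $u/a^e_h$ times the indicator function of $g_e=h$, so the differential has image $uL_T$. By (F2),
\begin{equation}
\label{eqn:terracini}
\dim(L_T+zL_{T'})\ \leq\ \dim\overline{\pi(V_T\ast V_{T'})}\ \leq\ \dim L_T+\dim L_{T'}
\end{equation}
whenever $z$ is a product of nowhere zero functions of the individual $g_i$. For the lower bound, take these functions as the leaf parameters of $T'$ and set all other parameters equal to $1$. (This is an instance of Terracini's lemma.)

On $H$ put $\alpha=x_1=x_2$ and $\beta=x_3=x_4$. Let $W$ be the four-dimensional space of functions of $(\alpha,\beta)$. For $\gamma\in\{\alpha,\beta,\alpha+\beta\}$, let $W_\gamma\subset W$ be the two-dimensional space of functions of $\gamma$. Put $\chi_i=(-1)^{y_i}$ and $\chi_{ij}=\chi_i\chi_j$, so that $\chi_1\chi_2\chi_3\chi_4=1$. Then $\cc^H$ is the direct sum of the eight spaces $\chi W$ with $\chi\in\{1,\chi_1,\chi_2,\chi_3,\chi_4,\chi_{12},\chi_{13},\chi_{14}\}$. Every function of $g_e=(x_e,y_e)$ has the form $f(x_e)+(-1)^{y_e}f'(x_e)$. So $L_T$ is the direct sum of the spaces $\chi U$, where $U$ is given by the following table.
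\[
\begin{array}{c|cccccc|c}
T&1&\chi_1,\chi_2&\chi_3,\chi_4&\chi_{12}&\chi_{13}&\chi_{14}&\dim L_T\\ \hline
12|34&W_\alpha+W_\beta&W_\alpha&W_\beta&\cc&0&0&12\\
13|24&W&W_\alpha&W_\beta&0&W_{\alpha+\beta}&0&14\\
14|23&W&W_\alpha&W_\beta&0&0&W_{\alpha+\beta}&14
\end{array}
\]
The upper bound in (\ref{eqn:terracini}) is therefore $28-2m$.

For the lower bound we may assume that $T'\neq R$. Take $z=\chi_{12}w$ with $w=2^\alpha3^\beta$, reading $\alpha$ and $\beta$ as $0$ or $1$. Since $w$ is not constant on any level set of $\gamma$, we have $W_\gamma\cap wW_\gamma=0$, and so
\begin{equation}
\label{eqn:direct}
W_\gamma\oplus wW_\gamma=W.
\end{equation}
Multiplication by $\chi_{12}$ exchanges $1$ with $\chi_{12}$, $\chi_1$ with $\chi_2$, $\chi_3$ with $\chi_4$, and $\chi_{13}$ with $\chi_{14}$. Thus $L_T+zL_{T'}$ contains $zW=\chi_{12}W$, and by (\ref{eqn:direct}) it contains $\chi_1W,\ldots,\chi_4W$. These give $20$ dimensions. If $T=R$, we get $3$ more in $W$ and $2$ more in $\chi_{13}W\oplus\chi_{14}W$, for a total of $25$. If $T\neq R$, we get $4$ more in $W$, and each of $L_T$ and $zL_{T'}$ has a two-dimensional part in $\chi_{13}W\oplus\chi_{14}W$. These two parts either lie in different summands or are independent by (\ref{eqn:direct}), so the total is $28$.
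\end{proof}

The passage to larger trees follows \cite{APRS,HS}. We include the arguments for completeness.

\begin{thm}
\label{thm:K3P}
For every $n\geq4$, the tree parameters of 2-tree K3P mixtures on $n$ leaves are generically identifiable.
\end{thm}

\begin{proof}
Suppose that $V_{T_1}\ast V_{T_2}\subseteq V_{S_1}\ast V_{S_2}$. This containment passes to the closures of the images under any coordinate projection.

If $n\geq6$, keep the coordinates with all $g_i$ in a fixed subgroup of order two. This turns (\ref{eqn:param}) into the CFN parameterization on the same tree, so Theorem \ref{thm:CFN} applies.

If $n=4$, the dimension in Lemma \ref{lemma:K3P} strictly decreases with $m$. Hence $R$ occurs in $\{S_1,S_2\}$ at most as often as in $\{T_1,T_2\}$. By relabelling leaves, the same holds for each of the three quartet trees, so the multisets are equal.

If $n=5$, let $K$ be a set of four leaves and keep the coordinates with $g_i=0$ for $i\notin K$. This turns the parameterization on $T$ into the one on $T|_K$. By the case $n=4$, the two multisets have the same restriction to every such $K$. It remains to see that these restrictions determine a multiset of two trees, which is \cite[Proposition 7]{APRS}. A tree with five leaves is determined by its two cherries, that is, its two pairs of leaves with a common neighbor. For disjoint pairs $P$ and $P'$, it displays $P|P'$ exactly when $P$ or $P'$ is a cherry. Let $N(P,P')$ count the trees of the multiset that display $P|P'$, and let $c(P)$ count those with cherry $P$. The three pairs $P'$ disjoint from $P$ overlap one another, so one of them is a cherry of neither tree. Therefore $c(P)=\min_{P'}N(P,P')$. The tree with cherries $P$ and $P'$ has multiplicity $c(P)+c(P')-N(P,P')$, so the numbers $N(P,P')$ determine the multiset.
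\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:CFN} uses the hypothesis $n\geq6$ only through (\ref{eqn:far}), which keeps the coordinates recording the two trees apart. The restriction to two trees is more essential. Three different quartet trees leave no choice of $D$ in Lemma \ref{lemma:quadric}, so larger mixtures would need a further idea.
\end{rmk}

\end{document}
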